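# Which hypotheses about a stationary time series can be tested?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give necessary and sufficient conditions for an arbitrary pair of hypotheses about a stationary ergodic process to admit a strongly consistent test, and for an arbitrary parameter to admit a strongly consistent estimator. We also find the smallest size of a strongly consistent test and the limiting power envelope. No mixing or domination is assumed. As applications, we identify the classes of processes over which Value at Risk can be backtested, and we show that the constant $1/e$ in Bickel and Bühlmann's impossibility theorem for tests of linearity is sharp for tight nulls.

## 1. Introduction

Bertanha and Moreira [1] show that if the convex hull of the null is weakly dense, then no almost surely continuous test has power above its size. For time series they close with two questions. Which hypotheses *are* testable? Over which classes of processes can one test a quantile such as Value at Risk (VaR)?

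The best previous results are as follows.

- **Worst-case errors.** The Kraft–Le Cam duality [2], completed by Larsson, Ramdas and Ruf [3], gives the minimax sum of errors. It settles uniform consistency, but not consistency against each alternative.
- **I.i.d. data.** Consistent testability is characterized by Le Cam and Schwartz [4], by Dembo and Peres [5] under a density assumption, and by Boeken et al. [6] for finite-precision tests. Ramdas [7] characterizes sequential tests of power one. The condition in [5, 6] is that both hypotheses be $F_\sigma$ in their union.
- **Ergodic data.** The i.i.d. theory fails here. Independence of two series is a relatively closed hypothesis, yet it has no consistent test [8]. Weak consistency does not imply strong consistency [9]. Nobel [10] gives sufficient conditions for strong consistency. Ryabko [11] gives an exact criterion in one case: level-$\alpha$ tests of a null against its entire complement, on a finite alphabet. Arbitrary pairs of hypotheses, two-sided consistency and real-valued data were left open; see [12, Ch. 5].
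- **Linearity.** Bickel and Bühlmann [13] show that no test of the moving-average hypothesis with level below $1/e$ can have limiting power one.

We solve the characterization problem for arbitrary hypotheses, for both strong consistency and size control (Theorems 1 and 2). We show that Ryabko's condition is not sufficient for general pairs (Theorem 4). We characterize consistency in probability for the standard nonparametric models (Theorem 5). We then answer the VaR question (Corollary 6) and prove a converse to the Bickel–Bühlmann bound (Theorem 7).

## 2. Results

Observations take values in a compact metric space $K$. For real data, take $K=[-\infty,\infty]^d$. Put $\Omega=K^{\mathbb Z}$ and $\Omega_+=K^{\mathbb N}$, and let $T$ be the shift.

Let $\mathcal S$ be the compact convex set of stationary laws, with the weak topology, and let $\mathcal E\subset\mathcal S$ be the ergodic laws. Closures and open sets refer to $\mathcal S$. Write $W_\rho$ for the ergodic decomposition of $\rho$, so that $\rho=\int P\,dW_\rho(P)$. Also write
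$$\rho f=\int f\,d\rho,\qquad A_nf=\frac1n\sum_{t=0}^{n-1}f\circ T^t .$$
We abbreviate upper and lower semicontinuous to usc and lsc.

A sequence $x$ is *generic* for $Q\in\mathcal E$ if $A_nf(x)\to Qf$ for all continuous $f$. This property depends only on $(x_t)_{t\ge1}$. If $\Gamma_Q$ is the set of such sequences, the ergodic theorem gives
$$W_\rho\{Q\}=\rho(\Gamma_Q)=\max\{t:\rho\ge tQ\}=1-d_{TV}(\rho,Q).\tag{1}$$

An *estimator* is a sequence of continuous functions $\hat\theta_n:K^n\to\mathbb R$, evaluated at $(X_1,\dots,X_n)$. A *test* $(\phi_n)$ is an estimator with values in $[0,1]$. On a finite alphabet, continuity is no restriction. The impossibility halves of Theorems 1 and 5 and Corollary 3 also hold for the almost surely continuous statistics used in [1].

**Definition.** A set $B\subset\mathcal E$ is *verifiable* if there are open convex sets $U_1,U_2,\ldots\subset\mathcal S$ such that
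$$B=\{Q\in\mathcal E:\ d_{TV}(Q,U_k)>0\text{ for some }k\}.$$
Here $d_{TV}(Q,\emptyset)=1$.

Relatively open subsets of $\mathcal E$ and compact subsets of $\mathcal E$ are verifiable. So are countable unions and finite intersections of verifiable sets. This is proved in Section 3.

**Theorem 1 (strong consistency).** *Let $H\subset\mathcal E$ and $\theta:H\to\mathbb R$ be arbitrary. There is an estimator with $\hat\theta_n\to\theta(P)$ almost surely under every $P\in H$ if and only if each set $\{\theta>r\}$ and $\{\theta<r\}$ is the intersection of $H$ with a verifiable set.*

*In particular, disjoint $H_0,H_1\subset\mathcal E$ admit a test with $\phi_n\to i$ almost surely under $H_i$ if and only if the following holds for $i=0$ and $i=1$:*

> *there are countably many open convex sets containing $H_i$ such that each law in $H_{1-i}$ is at positive total variation distance from one of them.*

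The Dembo–Peres condition says that countably many open sets cut each hypothesis off from the other. Dependence adds exactly two requirements: the open sets must be convex, and they must exclude with a total variation margin. These are the two ingredients of Kraft's theorem.

**Theorem 2 (size control).** *Let $\emptyset\ne H_0\subset\mathcal S$ and $H_1\subset\mathcal E$ be arbitrary.*

*(a) Let $\alpha^*$ be the infimum of the size $\sup_n\sup_{P\in H_0}P\phi_n$ over tests with $\phi_n\to1$ almost surely under every $Q\in H_1$. Then*
$$\alpha^*=\inf_{\substack{B\supset H_1\\ B\text{ verifiable}}}\ \sup_{\rho\in\overline{H_0}}W_\rho(B).$$

*(b) The infimum of $\sup_{P\in H_0}P(O)$, over open $O\subset\Omega_+$ with $Q(O)=1$ for all $Q\in H_1$, equals*
$$\inf\Big\{\sup_{H_0}\ell:\ \ell:\mathcal S\to[0,1]\text{ is concave and lsc, and }\ell=1\text{ on }H_1\Big\}.$$

Part (b) describes sequential tests of power one: stop and reject once the observed data force the path into $O$. On a finite alphabet, the rejection event of every nonrandomized stopping rule is open.

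If $H_1$ is verifiable, part (a) reads
$$\alpha^*=\sup_{\rho\in\overline{H_0}}W_\rho(H_1).\tag{2}$$
Ryabko's criterion for $H_1=\mathcal E\setminus H_0$ is that the right side of (2) vanish. That forces $H_1$ to be relatively open, so his criterion is a special case of part (a).

**Corollary 3 (power envelope).** *For $Q\in\mathcal E$, put*
$$w(Q)=\max_{\rho\in\overline{H_0}}W_\rho\{Q\}.$$
*For $0<\alpha<1$, let $\beta_n$ be the supremum of the power at $Q$ over $Q$-a.s. continuous level-$\alpha$ tests of $H_0$ based on $n$ observations. Then*
$$\beta_n\to\min\{1,\alpha/w(Q)\},\qquad\text{where }\alpha/0=\infty.$$

The impossibility in [1] is the case $w(Q)=1$, that is, $Q\in\overline{H_0}$. The next result shows that the infimum in Theorem 2(a) cannot be dropped.

**Theorem 4.** *On $K=\{0,1\}$ there are Borel sets $H_0,H_1\subset\mathcal E$ with both of the following properties.*

- *$W_\rho(H_{1-i})=0$ for every $\rho\in\overline{H_i}$ and $i=0,1$.*
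- *Every test with $Q\phi_n\to1$ for all $Q\in H_1$ has $\sup_{P\in H_0}P\phi_n\to1$.*

Call a Borel set $H\subset\mathcal E$ *saturated* if $H=\bigcup_{k\ge1}H^{(k)}$, where $W_\rho(H)=1$ for all $\rho\in\overline{H^{(k)}}$. The set $\mathcal E$ is saturated. So is the set of all real ergodic processes with finite variance: take $H^{(k)}=\{P\in\mathcal E:PX_0^2\le k\}$.

**Theorem 5 (consistency in probability).** *Let $H$ be saturated and $\mathcal M=\{\rho:W_\rho(H)=1\}$. A bounded $\theta:H\to\mathbb R$ has an estimator that is consistent in probability on $H$ if and only if $\theta$ is Borel and the two maps*
$$\rho\mapsto\int\theta\,dW_\rho,\qquad\rho\mapsto\int\theta^2\,dW_\rho$$
*are pointwise limits of sequences of continuous functions on $\mathcal M$.*

Take $H=\mathcal E$ and apply Baire's characterization of such limits. A Borel set $H_1$ can then be tested against its complement, consistently in probability, exactly when the restriction of $\rho\mapsto W_\rho(H_1)$ to each nonempty closed set has a point of continuity.

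A VaR backtest is a test based on the violation indicators $I_t\in\{0,1\}$. Write $p(P)=P(I_0=1)$, let $\bar I_n$ be the sample mean, and let $\tau\in(0,1)$ be the nominal violation rate.

**Corollary 6 (Value at Risk).** *Let $H_0$ be a nonempty class of stationary binary laws with $p=\tau$.*

*(a) Backtests that are strongly consistent against all ergodic laws with $p\neq\tau$ exist at every level if and only if*
$$\sup_{P\in H_0}P|\bar I_n-\tau|\to0 .$$

*(b) If $H_0$ consists of all ergodic laws with $p=\tau$, the best limiting power against an ergodic law with violation rate $p$ is*
$$\min\Big\{1,\ \alpha\max\Big(\frac p\tau,\frac{1-p}{1-\tau}\Big)\Big\}.$$

Finally, let $\mathcal L$ be the set of laws of finite moving averages $X_t=m+\sum_jb_j\varepsilon_{t-j}$ with i.i.d. real innovations. Its closure contains the stationary ARMA processes with i.i.d. innovations. Call a class *tight* if its laws of $X_0$ are tight on $\mathbb R$. Any uniform moment bound suffices.

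**Theorem 7 (the $1/e$ law).** *Let $Q\notin\overline{\mathcal L}$ be real-valued and weakly mixing. Then $w(Q)\le1/e$ for every nonempty tight null $H_0\subset\overline{\mathcal L}$. Equality holds as soon as $H_0$ contains a certain tight sequence in $\mathcal L$, which depends on $Q$.*

For such nulls the best limiting power is exactly $\min(1,e\alpha)$, however nonlinear $Q$ is. At the 5% level this is about 13.6%.

## 3. Verifiable sets

The main step converts the geometric definition into a statement about sample paths.

**Proposition 8.** *For $B\subset\mathcal E$ the following are equivalent.*

1. *$B$ is verifiable.*
2. *$B=\{P\in\mathcal E:v(P)>0\}$ for some convex usc $v:\mathcal S\to[0,\infty)$.*
3. *There is an $F_\sigma$ set $S\subset\Omega_+$ with $P(S)=\mathbf 1_B(P)$ for all $P\in\mathcal E$.*
4. *$B=\{P\in\mathcal E:P(S)>0\}$ for some $F_\sigma$ set $S\subset\Omega_+$.*

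*In that case the sets $U_k$ in the definition can be chosen to contain $\mathcal E\setminus B$.*

The proof rests on the following lemma. It is a dynamical counterpart of the Choquet–Meyer theorem, and its Step 2 is Hervé's classical argument; see [14]. The essential point is that $G$ is nonnegative *pointwise*.

**Lemma 9.** *Let $v:\mathcal S\to[0,\infty)$ be convex and usc, and let $M>\max v$. There is a usc function $G:\Omega\to[0,M]$ with $PG=v(P)$ for every $P\in\mathcal E$.*

*Proof.* Call $g\in C(\Omega)$ a *majorant* if $\rho g>v(\rho)$ for all $\rho\in\mathcal S$.

**Step 1: $v(\rho)\le\int v\,dW_\rho$.** Partition $\mathcal S$ into finitely many Borel cells, each contained in a closed convex set of diameter at most $1/j$. Move the $W_\rho$-mass of each cell to its barycentre. The resulting finitely supported measures $W_j$ have barycentre $\rho$ and converge weakly to $W_\rho$. By convexity and upper semicontinuity,
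$$v(\rho)\le\limsup_j\int v\,dW_j\le\int v\,dW_\rho .$$

**Step 2: for $P\in\mathcal E$, $v(P)$ is the infimum of $Pg$ over majorants.** The set $Z=\{(\rho,s):0\le s\le v(\rho)\}$ is compact. Hence each point of its closed convex hull is the barycentre of a probability measure on $Z$. If that point is $(P,s)$, the first marginal of the measure is $\delta_P$, because $P$ is extreme in $\mathcal S$. Thus $s\le v(P)$.

Given $\epsilon>0$, the Hahn–Banach theorem therefore gives $f\in C(\Omega)$ and reals $c,\gamma$ with
$$\rho f+cs<\gamma<Pf+c\,(v(P)+\epsilon)\qquad\text{for all }(\rho,s)\in Z .$$
Taking $(\rho,s)=(P,v(P))$ shows that $c>0$. Then $g=(\gamma-f)/c$ is a majorant with $Pg<v(P)+\epsilon$.

**Step 3: if $G>0$ and $g$ are majorants, there is a majorant $G'$ with $0<G'\le G$ pointwise and $\rho G'\le\rho g$ for all $\rho\in\mathcal S$.** Put $m_n=\min(A_nG,A_ng)$. Since $m_{2n}\ge\frac12(m_n+m_n\circ T^n)$, the sequence $\rho m_{2^j}$ is nondecreasing in $j$. By the ergodic theorem and Step 1, its limit is
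$$\int\min(PG,Pg)\,dW_\rho(P)>\int v\,dW_\rho\ge v(\rho).$$
So the open sets $\{\rho:\rho m_{2^j}>v(\rho)\}$ increase to $\mathcal S$. By compactness, $m_n$ is a majorant for all large $n=2^j$.

Also $A_ng>0$ everywhere for all large $n$. Otherwise a limit of empirical measures would be a stationary $\rho$ with $\rho g\le0\le v(\rho)$.

Fix $n$ with both properties, and put
$$h=\frac{m_n}{A_nG}\in(0,1],\qquad G'=G\cdot\frac1n\sum_{t=0}^{n-1}h\circ T^{-t}.$$
Then $0<G'\le G$. By stationarity, $\rho G'=\rho(h\,A_nG)=\rho m_n$, which lies in $(v(\rho),\rho g]$.

**Step 4.** Let $(g_k)$ be a sup-norm dense sequence in the set of majorants. Start from $G_0\equiv M$, and obtain $G_k$ by applying Step 3 to $G_{k-1}$ and $g_k$. The decreasing limit $G$ is usc with values in $[0,M]$. For $P\in\mathcal E$, Step 2 gives
$$v(P)\le PG\le\inf_kPg_k=v(P).\qquad\blacksquare$$

*Proof of Proposition 8.*

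**(1)⇒(2).** For a nonempty open convex set $U$, define
$$v_U(\rho)=\inf\Big\{t\ge0:\ \frac{\rho+t\sigma}{1+t}\in U\text{ for some }\sigma\in\mathcal S\Big\},$$
and put $v_\emptyset=1$. The function $v_U$ is finite, as one sees by taking $\sigma\in U$ and $t$ large. It is usc because $U$ is open, and hence it is bounded. It is convex because the cone generated by $U$ is convex.

If $v_U(Q)=0$, then $d_{TV}(Q,U)=0$. Conversely, let $Q$ be ergodic, and let $\rho\in U$ have $d_{TV}(Q,\rho)=\delta<1$. By (1), $\rho=(1-\delta)Q+\delta\sigma$ for some $\sigma\in\mathcal S$. So $v_U(Q)\le\delta/(1-\delta)$.

Thus $v_U$ and $d_{TV}(\cdot,U)$ have the same zeros in $\mathcal E$. Take
$$v=\sum_k2^{-k}\,\frac{v_{U_k}}{1+\max v_{U_k}} .$$

**(2)⇒(3).** Take $G$ from Lemma 9. The sets
$$F_N=\{x\in\Omega:\ A_nG(x)\ge1/N\text{ for all }n\ge N\}$$
are compact. Let $S$ be the union of their projections to $\Omega_+$. It is an $F_\sigma$ set.

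If $v(P)>0$, the ergodic theorem gives $P(S)=1$. Suppose instead that $v(P)=0$. Every two-sided extension $x$ of a $P$-generic one-sided sequence is $P$-generic. Since $G$ is usc, $\limsup_nA_nG(x)\le PG=0$. So $S$ contains no $P$-generic sequence, and $P(S)=0$.

**(3)⇒(4)** is immediate.

**(4)⇒(1).** Write $S=\bigcup_{j\ge1}F_j$ with $F_j$ closed, and put $u(\rho)=\sum_j2^{-j}\rho(F_j)$. This function is affine, usc and 1-Lipschitz for $d_{TV}$. The sets $U_k=\{u<1/k\}$ are open and convex, and they contain $\mathcal E\setminus B$. If $Q\in B$, then $d_{TV}(Q,U_k)\ge u(Q)-1/k>0$ for large $k$. ∎

By condition 3, verifiable sets are Borel and are closed under countable unions and finite intersections. Condition 2 with $v(\rho)=(\rho g-c)^+$ covers a subbase of the topology. Hence every relatively open subset of $\mathcal E$ is verifiable.

For compact $F\subset\mathcal E$, take the affine function $v(\rho)=W_\rho(F)$. It is usc, because for $0<t\le1$ the set $\{v\ge t\}$ consists of the laws $t\int P\,d\pi(P)+(1-t)\sigma$ with $\pi$ a probability measure on $F$ and $\sigma\in\mathcal S$, and this set is compact. So $F$ is verifiable.

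## 4. Proofs of Theorems 1 and 2 and the corollaries

For closed $F\subset\Omega_+$, define
$$\chi_{F,n}(x)=\Big(1-n\min_{y\in F}\max_{1\le t\le n}d(x_t,y_t)\Big)^+,$$
with $\chi_{\emptyset,n}=0$. This is a continuous function of $(x_1,\dots,x_n)$ and is nonincreasing in $n$. For each $x$, it equals $\mathbf 1_F(x)$ for all large $n$.

*Proof of Theorem 1.* **Necessity.** Let $\hat\theta_n$ be strongly consistent and almost surely continuous under each $P\in H$. Put
$$S=\bigcup_{j,N}\ \bigcap_{n\ge N}\overline{\{\hat\theta_n\ge r+1/j\}}\subset\Omega_+ .$$
Taking closures adds only discontinuity points. So for $P\in H$ we have $P(S)=1$ if $\theta(P)>r$, and $P(S)=0$ otherwise. Apply Proposition 8. The set $\{\theta<r\}$ is treated in the same way.

**Sufficiency.** For each rational $r$, take $F_\sigma$ sets as in condition 3 for $\{\theta>r\}$ and for $\{\theta<r\}$. Write each as a countable union of closed sets, and list all these closed sets as $F_1,F_2,\dots$. Attach to $F_j$ the corresponding half-line $I_j=[r,\infty)$ or $I_j=(-\infty,r]$. For each $P\in H$ and $P$-almost every $x$,
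$$\bigcap_{j:\,x\in F_j}I_j=\{\theta(P)\}.\tag{3}$$
Let $\pi_j$ be the nearest-point projection of $\mathbb R$ onto $I_j$, and define
$$R_{j,n}(s)=(1-\chi_{F_j,n})\,s+\chi_{F_j,n}\,\pi_j(s),\qquad\hat\theta_n=R_{1,n}\circ\cdots\circ R_{n,n}(0).$$

Fix $x$ satisfying (3), and fix $J$. For large $n$ and each $j\le J$, the map $R_{j,n}$ equals $\pi_j$ if $x\in F_j$, and is the identity otherwise. Each of these projections moves its argument towards $\theta(P)$ without passing it. So it preserves every interval containing $\theta(P)$.

Hence $\hat\theta_n\in\bigcap_{j\le J,\,x\in F_j}I_j$ for all large $n$. Letting $J\to\infty$ in (3) gives $\hat\theta_n\to\theta(P)$.

For tests, take $\theta=\mathbf 1_{H_1}$ on $H_0\cup H_1$, truncate $\hat\theta_n$ to $[0,1]$, and use the last sentence of Proposition 8. ∎

One consequence is that *every* bounded convex usc functional $v$ has a strongly consistent estimator on all of $\mathcal E$. Indeed, $\{v<r\}$ is open, and $(v-r)^+$ satisfies condition 2. The entropy rate on a finite alphabet is the classical example.

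*Proof of Theorem 2(a).* Let $(\phi_n)$ have size $\alpha$ and converge almost surely to 1 under $H_1$. For $\epsilon\in(0,1)$, put
$$F_N=\bigcap_{n\ge N}\{\phi_n\ge1-\epsilon\},\qquad B_N=\{P\in\mathcal E:P(F_N)>1-\epsilon\}.$$
Each $B_N$ is verifiable, by condition 2 with $v(\rho)=(\rho(F_N)-1+\epsilon)^+$. The sets $B_N$ increase to a verifiable set $B\supset H_1$. For $\rho\in\overline{H_0}$,
$$(1-\epsilon)^2\,W_\rho(B_N)\le(1-\epsilon)\,\rho(F_N)\le\rho\phi_N\le\alpha .$$
So $W_\rho(B)\le\alpha/(1-\epsilon)^2$. Letting $\epsilon\to0$ proves "$\ge$".

Conversely, let $B\supset H_1$ be verifiable, and let $\alpha>\sup_{\rho\in\overline{H_0}}W_\rho(B)$. Take $S$ from condition 3, so that $\rho(S)=W_\rho(B)$. Write $S$ as an increasing union of closed sets $F_N$.

On the compact set $\overline{H_0}$, the continuous functions $\rho\mapsto\rho\chi_{F_N,n}$ decrease to $\rho(F_N)<\alpha$. So there are $n_1<n_2<\cdots$ such that $\rho\chi_{F_N,n}<\alpha$ on $\overline{H_0}$ whenever $n\ge n_N$.

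Put $\phi_n=\chi_{F_N,n}$ for $n_N\le n<n_{N+1}$, and $\phi_n=0$ for $n<n_1$. This test has size at most $\alpha$, and it eventually equals 1 at every point of $S$. ∎

*Proof of Theorem 2(b).* For "$\ge$", take $\ell(\rho)=\rho(O)$.

For "$\le$", apply Lemma 9 with $v=1-\ell$ and $M=1+\epsilon$. The function $L=M-G$ is nonnegative and lsc, and $PL=\ell(P)+\epsilon$ for $P\in\mathcal E$. By Step 1 of that lemma, $\rho L\le\ell(\rho)+\epsilon$ for all $\rho\in\mathcal S$.

Let $O$ be the complement in $\Omega_+$ of the projection of the compact set $\{x:\sup_nA_nL(x)\le1\}$. The maximal ergodic inequality gives
$$\rho(O)\le\rho\big(\sup_nA_nL>1\big)\le\ell(\rho)+\epsilon .$$
If $Q\in H_1$, every $Q$-generic $x$ satisfies $\liminf_nA_nL(x)\ge QL=1+\epsilon$. Hence $Q(O)=1$. ∎

*Proof of Corollary 3.* The maximum defining $w(Q)$ is attained at some $\rho$, because $\rho\mapsto W_\rho\{Q\}$ is usc.

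Let $\phi$ have level $\alpha$, and let $\underline\phi\le\phi$ be its lsc envelope. The two agree at continuity points of $\phi$. By (1) and the portmanteau theorem,
$$w(Q)\,Q\phi=w(Q)\,Q\underline\phi\le\rho\underline\phi\le\alpha .$$

Conversely, $\{Q\}$ is verifiable. By (2), there is a test of size at most $w(Q)+\epsilon$ whose power at $Q$ tends to 1. Multiply it by $\min\{1,\alpha/(w(Q)+\epsilon)\}$, and let $\epsilon\to0$. ∎

*Proof of Corollary 6.* (a) The alternative is relatively open, so (2) applies. The continuous functions $e_n(\rho)=\rho|\bar I_n-\tau|$ converge to $\int|p-\tau|\,dW_\rho$. Thus $\alpha^*=0$ if and only if $e_n\to0$ pointwise on $\overline{H_0}$.

By stationarity, $e_{2n}\le e_n$ and $e_n\le e_m+m/n$. By Dini's theorem, pointwise convergence to zero on $\overline{H_0}$ is therefore equivalent to uniform convergence on $H_0$.

(b) Every $\rho\in\overline{H_0}$ has $p(\rho)=\tau$. So $\rho\ge wQ$ forces
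$$w\le\min\Big\{\frac\tau p,\frac{1-\tau}{1-p}\Big\}.$$
Suppose $p>\tau$. Multiply a $Q$-process by an independent stationary mixing $\{0,1\}$-valued Markov chain with mean $\tau/p$. The product is ergodic and its law lies in $H_0$. As the switching probabilities tend to zero, this law tends to $(\tau/p)Q+(1-\tau/p)\delta_0$. So the bound is attained.

For $p<\tau$, exchange 0 and 1. For $p=\tau$ we have $w=1$. Now apply Corollary 3. ∎

## 5. Proof of Theorem 4

The construction is inspired by the non-Prokhorov spaces of Davies and Preiss [15].

Give the subsets $z\subset\mathbb N=\{1,2,\dots\}$ the Cantor topology. Let $P_z$ be the i.i.d. Bernoulli law with parameter $\frac13+\sum_{n\in z}4^{-n}$. The map $z\mapsto P_z$ is continuous and injective. Put
$$H_1=\{P_z:z\text{ is infinite}\}.$$

Order the nonempty finite binary words lexicographically, with each word preceding its extensions. A *labelling* is a strictly increasing map $\ell:D\to\mathbb N$, where $D$ is a possibly empty set of words that is closed under taking nonempty prefixes. Set $\ell=\infty$ off $D$. The labellings then form a closed subset of a countable power of $\mathbb N\cup\{\infty\}$.

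For $\omega\in\{0,1\}^{\mathbb N}$, let $z(\ell,\omega)$ be the set of finite labels on the prefixes of $\omega$. A word's label is at least its length, so $z(\ell,\omega)$ is continuous. With $d\omega$ denoting fair coin tossing, the laws
$$\rho_\ell=\int P_{z(\ell,\omega)}\,d\omega$$
therefore form a compact set $C$.

Each $D$ has at most one infinite branch. If it had two, infinitely many words of $D$ would precede a single word of $D$, which is impossible. Hence $W_{\rho_\ell}(H_1)=0$.

Periodic ergodic laws are dense in $\mathcal S$ [16]. Let $H_0$ be a sequence of them whose set of limit points is $C$. Then $\overline{H_0}=H_0\cup C$, while $\overline{H_1}$ consists of nondegenerate Bernoulli laws. This proves the first property.

Now suppose $Q\phi_n\to1$ on $H_1$, and fix $\epsilon>0$. The $F_\sigma$ set
$$S=\{z:\ P_z\phi_n\ge1-\epsilon\text{ for all large }n\}$$
contains every infinite $z$. Call a finite set $a$ *good* if, for every $N$, there is a labelling with finite $D$ and all labels above $N$ such that $a\cup z(\ell,\omega)\in S$ for all $\omega$. Finite members of $S$ are good, by the empty labelling.

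If $a\cup\{n\}$ is good for infinitely many $n$, then $a$ is good. To see this, label the word 0 by such an $n_0>N$. Below it, attach a labelling that witnesses goodness of $a\cup\{n_0\}$ and has labels above $n_0$. Then label the word 1 by such an $n_1$ exceeding all labels used so far, and proceed in the same way.

Consequently the set $R$ of finite sets that are not good has no isolated points, and it is disjoint from $S$. If $R$ were nonempty, $\overline R\setminus S$ would be a countable dense $G_\delta$ subset of the perfect set $\overline R$. This contradicts Baire's theorem.

So $\emptyset$ is good. For a witnessing labelling $\ell$,
$$\liminf_n\sup_{P\in H_0}P\phi_n\ge\liminf_n\rho_\ell\phi_n\ge1-\epsilon.\qquad\blacksquare$$

## 6. Proof of Theorem 5

Assume $0\le\theta\le1$.

**Necessity.** Truncate a consistent estimator to $[0,1]$. For $j=1,2$, the functions $\rho\mapsto\rho\hat\theta_n^{\,j}$ are continuous on $\mathcal M$. On $H$ they converge to $\theta^j$, so $\theta$ is Borel. By bounded convergence, they converge to $\int\theta^j\,dW_\rho$ on $\mathcal M$.

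**Sufficiency.** We adapt the convex-combination argument behind Mokobodzki's theorem on affine functions of the first Baire class. Take the sets $H^{(k)}$ increasing, and put $C_k=\overline{H^{(k)}}\subset\mathcal M$. Let $(a_n,b_n):\mathcal M\to[0,1]^2$ be continuous and converge pointwise to the two given maps.

Define a Borel function $\Theta$ on $\Omega_+$ by $\Theta(x)=\theta(P)$ if $x$ is generic for some $P\in H$, and $\Theta(x)=0$ otherwise. Then $\rho\Theta^j=\int\theta^j\,dW_\rho$ for $\rho\in\mathcal M$.

Fix $k$. Consider the convex set of triples $(f,a,b)$ in which $f:\Omega_+\to[0,1]$ is continuous and depends on finitely many coordinates, and $(a,b)$ lies in the convex hull of $\{(a_n,b_n):n\ge k\}$. The function
$$\Phi(\rho;f,a,b)=|\rho f-a(\rho)|+\big(\rho f^2-b(\rho)\big)^+$$
is continuous in $\rho$ and convex in the triple.

For every probability measure $m$ on $C_k$, the infimum of $\int\Phi\,dm$ over triples is zero. To see this, approximate $\Theta$ by $f$ in $L^1(\int\rho\,dm)$, and take $(a,b)=(a_n,b_n)$ with $n$ large.

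The measures $m$ form a compact convex set, and $\int\Phi\,dm$ is continuous and affine in $m$. So Fan's minimax theorem [17] allows us to exchange the infimum and the supremum. It yields a triple $(f_k,a'_k,b'_k)$ with $\Phi\le1/k$ throughout $C_k$.

For $P\in H$, it follows that $Pf_k\to\theta(P)$ and $\limsup_kPf_k^2\le\theta(P)^2$. Hence $f_k\to\theta(P)$ in $L^2(P)$. Put $\hat\theta_n=f_{k(n)}$ for large $n$, where $k(n)\to\infty$ slowly enough that only $n$ observations are used. ∎

## 7. Proof of Theorem 7

All processes in this section are real-valued. The symbol $*$ denotes convolution, of laws or of sequences. "ID" means infinitely divisible. Besides Khintchine's theorem that limits of row sums of independent, uniformly negligible vectors are ID, we use three known facts.

- **(F1)** Suppose all partial sums of a series of independent random variables are convolution factors of one law. Then, after suitable constants are subtracted from the terms, the series converges almost surely in every order to the same sum [18, Ch. III, §2].
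- **(F2)** A stationary ID process is, in law, the independent sum of a constant, a stationary Gaussian process and a Poissonian process. The last has a $\sigma$-finite shift-invariant Lévy measure on $\mathbb R^{\mathbb Z}\setminus\{0\}$ [19].
- **(F3)** A stationary Gaussian process with atomless spectral measure is weakly mixing [20, Ch. 14]. So is a stationary Poissonian process whose Lévy measure has no invariant set of finite positive measure [21].

Lemmas 10 and 11 adapt the closure arguments of [13], without moment assumptions. Lemma 12 supplies the sharp constant.

**Lemma 10.** *If $\mu\in\overline{\mathcal L}$ and $\nu$ is stationary and ID, then $\mu*\nu\in\overline{\mathcal L}$.*

*Proof.* The law $\nu$ is the limit of the compound Poisson laws with rate $n$ and stationary jump law $\nu^{*1/n}$. Convolution is weakly continuous. So we may assume that $\mu$ is the law of a finite moving average $m+b*\varepsilon$, and that $\nu$ is compound Poisson with rate $\lambda$ and stationary jump law $R$.

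Choose finite words $c$, of lengths $q\to\infty$, whose empirical block distributions converge to those of $R$. Concatenations of many long independent samples from $R$ will do. Let $\zeta_t$ be i.i.d. Poisson$(\lambda/q)$ and independent of $\varepsilon$.

On each finite window, $c*\zeta$ is compound Poisson, and its jump intensity converges to $\lambda$ times the corresponding marginal of $R$. So $c*\zeta\Rightarrow\nu$. The process
$$m+(b+c/M)*(\varepsilon+M\zeta)=(m+b*\varepsilon)+c*\zeta+M\,b*\zeta+M^{-1}c*\varepsilon$$
has law in $\mathcal L$. At a given time, the third term is nonzero with probability $O(1/q)$. The fourth term tends to zero in probability if $M=M(q)$ grows fast enough. ∎

**Lemma 11.** *Every real-valued $\rho\in\overline{\mathcal L}$ equals $\mu*\nu$, where $\mu\in\overline{\mathcal L}$ is weakly mixing and $\nu$ is stationary and ID.*

*Proof.* Let $X^k=m_k+b^k*\varepsilon^k\Rightarrow\rho$. Normalize so that $\max_j|b_j^k|=1$ and $\varepsilon_0^k$ has median 0. The tight sequence $X_0^k$ has a copy of $\pm\varepsilon_0^k$ as an independent summand, so the $\varepsilon_0^k$ are tight. Pass to a subsequence with $\varepsilon_0^k\Rightarrow\eta$.

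If $\eta=0$, then $\rho$ is ID by Khintchine's theorem, and we take $\mu=\delta_0$.

Otherwise $\eta$ is nondegenerate, so its characteristic function has modulus less than 1 on some interval $(0,u_0]$. For each $\delta>0$, the number of $j$ with $|b_j^k|\ge\delta$ is then bounded in $k$. If it were not, the characteristic functions of $X_0^k$ would tend to zero on $(0,u_0]$ along a subsequence, contradicting tightness.

Rank the coefficients by modulus. Pass to a subsequence along which the difference between the positions of any two ranks is eventually constant or diverges. Group the ranks that stay at bounded distance, and let $j_r^k$ be the position of one member of the $r$th group. After a further diagonal extraction, $|j_r^k-j_s^k|\to\infty$ for $r\ne s$, the limits $\beta_j^r=\lim_kb^k_{j_r^k+j}$ exist, and
$$\lim_{R\to\infty}\limsup_k\ \max\big\{|b_i^k|:\ |i-j_r^k|>R\text{ for all }r\le R\big\}=0.\tag{4}$$

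Let $\eta_t^r$ be i.i.d. copies of $\eta$. Every finite partial sum of $\sum_{r,j}\beta_j^r\eta^r_{-j}$ is a limit of independent summands of $X_0^k$. It is therefore a convolution factor of the marginal of $\rho$. By (F1), there are constants $c_{r,j}$ such that
$$L_t=\sum_{r,j}\big(\beta_j^r\eta^r_{t-j}-c_{r,j}\big)$$
converges in every order. The law $\mu$ of $L$ is a factor of an i.i.d. process, so it is weakly mixing.

Put $y_{r,j}^k(t)=b^k_{j_r^k+j}\,\varepsilon^k_{t-j-j_r^k}-c_{r,j}$, and define
$$L_t^k=\sum_{r\le R,\ |j|\le R}y_{r,j}^k(t),\qquad\widetilde L_t^k=\sum_{r\le R,\ |t-j|\le R}y_{r,j}^k(t).$$
For fixed $R$, these converge jointly in law to the corresponding partial sums of the series for $L$. So if $R=R_k\to\infty$ slowly enough, then $(L^k,\widetilde L^k)\Rightarrow(L,L)$ and the index blocks for different $r\le R_k$ are disjoint. Each $L^k$ is a finite moving average, so $\mu\in\overline{\mathcal L}$.

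Up to constants, $\widetilde L^k$ is the entire contribution to $X^k$ of a fixed set of innovations. Hence $X^k-\widetilde L^k$ is independent of $\widetilde L^k$. It is also tight, and a subsequential limit $\nu$ satisfies $\rho=\mu*\nu$.

By (4), the summands of $X^k-\widetilde L^k$ are uniformly negligible on each finite window, so $\nu$ is ID. Finally, $\nu$ is also the limit of the stationary processes $X^k-L^k$, so it is stationary. ∎

**Lemma 12.** *Let $\mu$ and $Q$ be weakly mixing, and let $\nu$ be stationary and ID. If $W_{\mu*\nu}\{Q\}>1/e$, then $Q=\mu*\nu'$ for some stationary ID law $\nu'$.*

*Proof.* **Step 1: decomposition.** Let $\Lambda$ be the Lévy measure of $\nu$. Let $A$ be a countable union of invariant sets of finite $\Lambda$-measure that is maximal up to null sets. It exists because $\Lambda$ is $\sigma$-finite.

Let $\Lambda_0$ be the restriction of $\Lambda$ to $A^c$. Let $\Lambda_1$ and $\Lambda_2$ be the atomic and atomless parts of its restriction to $A$. The atoms of $\Lambda_1$ have finite orbits, so they are periodic sequences.

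By (F2), a process with law $\mu*\nu$ can be written as an independent sum $Y+Z+V$ of stationary processes:

- $Y$ is the sum of a $\mu$-process, the Gaussian part with atomless spectrum, and the Poissonian part with Lévy measure $\Lambda_0$.
- $Z$ is the sum of the constant, the Gaussian part with atomic spectrum, and the Poissonian part with Lévy measure $\Lambda_1$.
- $V$ is the Poissonian part with Lévy measure $\Lambda_2$.

By (F3), $Y$ is weakly mixing. The process $Z$ is approximated in probability, uniformly in $t$, by trigonometric polynomials with random coefficients and nonrandom frequencies. Hence
$$\{t\ge1:\ \Pr(|Z_t-Z_0|>\delta)<\delta\}\text{ has positive lower density for every }\delta>0.\tag{5}$$

**Step 2: if $U$ and $U'$ are independent and stationary, then $U'=0$ almost surely on the event $\{U\in\Gamma_Q,\ U+U'\in\Gamma_Q\}$.** Condition on $U\in\Gamma_Q$ and on the ergodic component $R$ of $U'$. The pair then has law $Q\otimes R$, which is ergodic because $Q$ is weakly mixing. So $U+U'$ is generic for $Q*R$.

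If $Q*R=Q$, the characteristic function of the marginal of $R$ equals 1 near zero. This forces $R=\delta_0$.

**Step 3: removing $V$.** This is a Poisson form of Lubell's chain argument for Sperner's theorem. Suppose $\Lambda_2\ne0$, and take an invariant set $A'$ with $0<\lambda=\Lambda_2(A')<\infty$. Separating the jumps in $A'$ gives
$$Y+Z+V\overset d=U+\xi_1+\dots+\xi_N .$$
Here $U$ is stationary, $N$ is Poisson$(\lambda)$, the $\xi_i$ are i.i.d. stationary processes with atomless law, and all of these are independent.

Let $E_k=\{U+\xi_1+\dots+\xi_k\in\Gamma_Q\}$. For $k<l$, the sum $\xi_{k+1}+\dots+\xi_l$ is almost surely nonzero. By Step 2, the events $E_k$ are therefore almost surely disjoint. Using (1), we get
$$\frac1e<\sum_{k\ge0}e^{-\lambda}\frac{\lambda^k}{k!}\Pr(E_k),\qquad\sum_{k\ge0}\Pr(E_k)\le1 .$$
For $k\ge1$ we have $e^{-\lambda}\lambda^k/k!\le e^{-k}k^k/k!\le1/e$. It follows that $\Pr(E_0)>0$ and $\lambda<1$.

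This holds for every such $A'$, so $\Lambda_2$ has total mass at most 1. We may therefore take $A'=A$. After absorbing a constant into $Z$, the inequality $\Pr(E_0)>0$ becomes
$$\Pr(Y+Z\in\Gamma_Q)>0 .$$
If $\Lambda_2=0$, this holds by hypothesis.

**Step 4: removing $Z$.** Given the ergodic component $R$ of $Z$, the process $Y+Z$ is generic for $\mathrm{law}(Y)*R$, because $Y$ is weakly mixing. So the event $\{\mathrm{law}(Y)*R=Q\}$ has positive probability.

Conditioning $Z$ on this event gives a stationary process $Z'$, independent of $Y$, such that $X=Y+Z'$ has law $Q$. The law of $Z'$ is at most a constant multiple of the law of $Z$, so $Z'$ also satisfies (5).

For real $u$,
$$\mathbb Ee^{iu(X_t-X_0)}=\mathbb Ee^{iu(Y_t-Y_0)}\ \mathbb Ee^{iu(Z'_t-Z'_0)} .$$
By weak mixing, along a set of times of density one, the first two expectations tend to $|\mathbb Ee^{iuX_0}|^2$ and $|\mathbb Ee^{iuY_0}|^2$. By (5), the third tends to 1 along some sequence within that set.

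Hence $|\mathbb Ee^{iuX_0}|=|\mathbb Ee^{iuY_0}|$, and so $|\mathbb Ee^{iuZ_0'}|=1$ for all small $u$. Thus $Z'$ is constant, and $Q$ is the law of $Y$ plus a constant. ∎

*Proof of Theorem 7.* If $H_0$ is tight, every $\rho\in\overline{H_0}$ is real-valued. Suppose $W_\rho\{Q\}>1/e$. Lemmas 11 and 12 give $Q=\mu*\nu'$, with $\mu\in\overline{\mathcal L}$ and $\nu'$ stationary and ID. Lemma 10 then gives $Q\in\overline{\mathcal L}$, a contradiction. So $w(Q)\le1/e$.

For equality we use the construction of [13]. Let $\nu$ be the law of the sum of a Poisson$(1)$ number of independent $Q$-processes. Then $\nu\ge e^{-1}Q$. By Lemma 10, $\nu$ is the limit of a sequence in $\mathcal L$, which is necessarily tight. Every null containing this sequence has $w(Q)\ge1/e$. ∎

## 8. Scope

On a finite alphabet the results cover all statistics. For real data they cover the continuous statistics specified in Section 2, and not arbitrary Borel ones. Theorems 1 and 2 make no further assumption on the hypotheses, whereas Theorem 5 requires a saturated model. The bound $w(Q)\le1/e$ is proved only for tight nulls. The resulting ceiling $\min(1,e\alpha)$ on power also holds for the unrestricted null $\mathcal L$.
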